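\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\renewcommand\thepart{\Roman{part}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\ttau}{\tilde{\tau}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\DT}{\overline{DT}{}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
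\numberwithin{equation}{section}

\title[Finiteness of Wall-Crossing for Sheaves]{Finiteness of Wall-Crossing for Sheaves and\\ Change of Polarisation on Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether Joyce's wall-crossing formula between two Gieseker or slope stability conditions is a finite sum. This is known on surfaces and was expected by Joyce in higher dimensions. We show that it fails in every dimension at least three, and we exhibit a Calabi-Yau threefold on which the Joyce-Song formula for Donaldson-Thomas invariants is a divergent series. On smooth threefolds we give a numerical criterion that decides finiteness outside borderline cases. In particular the formula is finite whenever the polarisations satisfy $H\le \tH\le kH$ for some $k<9$, and the constant $9$ is optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
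\tableofcontents

\section*{Introduction}

Invariants that count semistable sheaves depend on a polarisation, and the basic tool for comparing two polarisations is the wall-crossing formula of Joyce \cite{JoyceIV}. In this paper we determine, on threefolds, when that formula has finitely many terms.

To set up the problem, let $\tau$ and $\ttau$ be the Gieseker (or slope) stability conditions defined by polarisations $H$ and $\tH$ on a smooth complex projective variety $X$. Write $\delta^{\alpha}(\tau)$ for the characteristic function of the $\tau$-semistable sheaves of numerical class $\alpha$. Joyce's formula is the Hall algebra identity
\begin{equation}\label{eq:intro}\tag{$\ast$}
\delta^{\alpha}(\ttau)=\sum_{\alpha_1+\cdots+\alpha_n=\alpha} S(\alpha_1,\ldots,\alpha_n)\;\delta^{\alpha_1}(\tau)*\cdots*\delta^{\alpha_n}(\tau),
\end{equation}
with explicit coefficients $S\in\{0,\pm1\}$ that depend on $\tau$ and $\ttau$. On any bounded family of sheaves only finitely many terms are non-zero. To obtain a relation between invariants one integrates \eqref{eq:intro} term by term, and for this the sum itself has to be finite. When it is finite for every $\alpha$, the change from $H$ to $\tH$ is called \emph{globally finite}. There are then two questions:
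\begin{enumerate}
\item (Finiteness) Is every change of polarisation globally finite?
\item (Range) If not, how far apart may $H$ and $\tH$ be?
\end{enumerate}

Joyce answered (1) positively for surfaces \cite[Sect.~5.1]{JoyceIV}. For $\dim X\ge3$ the problem is left open there and in the work of Joyce-Song, where Joyce records his belief that the answer is again positive \cite[Sect.~3.3]{JS}. As a substitute, both papers assert that any two such stability conditions can be joined by a finite chain of globally finite changes; the proof is omitted in \cite{JoyceIV}. The possibility of infinite sums between distant polarisations is raised once more, for Fano threefolds, in the discussion of \cite[Thm.~7.69]{JoyceWC}.

We show that the answer to (1) is negative in every dimension at least three, and we give the optimal answer to (2) for threefolds.

\subsection*{Pinching}

Write $A\le B$ if $B-A$ is nef, and measure the distance between two ample classes by
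$$\kappa(H,\tH):=\inf\{\,b/a \mid a,b>0 \text{ and } aH\le\tH\le bH\,\}.$$

\begin{theorem*}[Optimal pinching, Theorem \ref{thm:pinching}]
Let $X$ be a smooth projective threefold.
\begin{enumerate}
\item If $\kappa(H,\tH)<9$, then the change from $H$ to $\tH$ is globally finite.
\item If $X$ maps onto a curve, then for every $k>9$ there are polarisations with $\kappa(H,\tH)\le k$ for which this change is not globally finite.
\end{enumerate}
\end{theorem*}

The bound in (1) depends neither on $X$ nor on the class $\alpha$, and sheaves of all dimensions are allowed. It gives a proof of the chain statement for threefolds, with an explicit number of steps (Corollary \ref{cor:chain}). Failure of global finiteness is also common: on the blow-up of any smooth projective threefold at a point it occurs for every $H$ and a suitable $\tH$ (Corollary \ref{cor:contraction}).

\subsection*{A numerical criterion}

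Both halves of this theorem come from a criterion in terms of intersection numbers. It involves two notions, one for sheaves of positive rank and one for sheaves supported on surfaces.

\begin{definition*}
A class $D\in N^1(X)_{\R}$ is \emph{adapted} (resp.\ \emph{weakly adapted}) to $H$ if $\xi^2D<0$ (resp.\ $\xi^2D\le0$) for all non-zero $\xi\in N^1(X)_{\R}$ with $\xi H^2=0$. To an integral surface $Y\subset X$ we attach the open interval
$$I_Y:=(\lambda_Y-\rho_Y,\ \lambda_Y+\rho_Y),\quad\text{where}\quad \lambda_Y:=\frac{H\tH Y}{H^2Y},\qquad \rho_Y:=\sqrt{\frac{\tH^2Y}{H^2Y}}.$$
\end{definition*}

\begin{theorem*}[Numerical criterion, Theorem \ref{thm:criterion}]
Let $X$ be a smooth projective threefold.
\begin{enumerate}
\item Suppose that some ample class is adapted to both $H$ and $\tH$, and that any two of the intervals $I_Y$ meet. Then the change from $H$ to $\tH$ is globally finite.
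\item Suppose that this change is globally finite. Then some non-zero nef class is weakly adapted to both $H$ and $\tH$, and the closures of any two of the intervals $I_Y$ meet.
\end{enumerate}
\end{theorem*}

We do not decide the borderline cases between (1) and (2), nor the case $\kappa=9$. One consequence of the criterion is that global finiteness is not symmetric in $H$ and $\tH$. On $\PP^2\times\PP^1$ it holds from $\cO(1,10)$ to $\cO(1,1)$ and fails in the other direction (Example \ref{ex:P2P1}).

\subsection*{Donaldson-Thomas invariants}

On a Calabi-Yau threefold one might still hope that all but finitely many terms vanish after integration. This is not so.

\begin{theorem*}[Divergence of the Joyce-Song sum, Theorem \ref{thm:DT}]
Let $X\subset\PP^2\times\PP^2$ be a smooth hypersurface of bidegree $(3,3)$, and let $H=\cO_X(1,5)$ and $\tH=\cO_X(9,1)$. For the class of $\cO_X^{\oplus8}$, the Joyce-Song wall-crossing formula from $H$ to $\tH$ has infinitely many non-zero terms, and these terms are unbounded.
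\end{theorem*}

Thus the finiteness hypothesis under which the formula is proved in \cite{JS} cannot be removed.

\subsection*{Balancing}

We indicate the main idea. If $S(\alpha_1,\ldots,\alpha_n)\neq0$, then the $H$-slopes and the $\tH$-slopes of the $\alpha_i$ are negatively correlated (Lemma \ref{lem:abel}). When the $\alpha_i$ move off to infinity, their Chern characters acquire terms that grow quadratically, and these have to balance because the sum $\alpha$ is fixed. Under the hypotheses of the criterion, negative correlation forces the total of these terms to have a definite sign, so no balance is possible. When the hypotheses fail we balance them explicitly. We take high powers of line bundles together with their duals, so that the odd terms cancel, and we remove the remaining excess with ideal sheaves of curves and points.

\subsection*{Comparison with earlier work}

Greb-Toma showed that, for fixed invariants, the walls for slope stability are locally finite in any dimension \cite{GrebToma}. This does not imply global finiteness, as the terms of \eqref{eq:intro} need not come from filtrations of semistable sheaves. Indeed, in Theorem \ref{thm:DT} the trivial bundle is the only semistable sheaf in its class for every polarisation.

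Like Joyce's theorem on surfaces, our result in positive rank rests on the Bogomolov inequality and the Hodge index theorem. Adapted classes are the N\'eron-Severi version of the Hodge-Riemann pairs of Pavel-Ross-Toma \cite{PRT}. The Bogomolov inequality we need for them (Lemma \ref{lem:bogomolov}) belongs to the circle of results in \cite{PRT}, and is proved by a change of polarisation in the manner of Langer \cite{Langer}; we claim no novelty for it. Sums of powers of a line bundle and of its dual are used by Greb-Ross-Toma to prescribe second Chern characters in \cite[Sect.~7.3]{GRT}, and we use this device in Part \ref{part:infinite}. Hypersurfaces of bidegree $(3,3)$ already serve as examples in Schmitt's study of walls \cite{Schmitt}.

\part{Finiteness}

\section{Wall-crossing coefficients}\label{sec:coefficients}

Throughout, $X$ is a smooth complex projective threefold, and $H,\tH$ are polarisations, that is, ample classes in $N^1(X)_{\Q}$. None of our statements is affected by rescaling them, so we take them to be very ample line bundles whenever this is convenient. Let $C(X)$ be the set of classes of non-zero coherent sheaves in the numerical Grothendieck group. For $\alpha\in C(X)$ of dimension $e\ge1$ write
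$$\chi(\alpha\otimes H^k)=w(\alpha)\frac{k^e}{e!}+x(\alpha)\frac{k^{e-1}}{(e-1)!}+\cdots\quad\text{and}\quad \mu(\alpha):=\frac{x(\alpha)}{w(\alpha)}.$$
The multiplicity $w(\alpha)$ is a positive integer. For a pure sheaf $E$ we let $\mu_{\max}(E)$ be the largest slope $\mu$ of a non-zero subsheaf. The same quantities for $\tH$ carry a tilde.

Order monic polynomials by declaring $p\le q$ if $\deg p>\deg q$, or if the degrees agree and $p(k)\le q(k)$ for $k\gg0$. For Gieseker stability, $\tau(\alpha)$ is the Hilbert polynomial divided by its leading coefficient. For slope stability one keeps only the two leading terms of this monic polynomial \cite[Ex.~3.8, 3.9]{JS}. We let $\tau$ be either of these for $H$, and $\ttau$ either of these for $\tH$. Both have the following properties.
\begin{enumerate}
\item[(P1)] If $\dim\beta<\dim\alpha$, then $\tau(\alpha)<\tau(\beta)$ and $\tau(\alpha)\le\tau(\alpha+\beta)$.
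\item[(P2)] If $\dim\alpha=\dim\beta\ge1$ and $\tau(\alpha)\le\tau(\beta)$, then $\mu(\alpha)\le\mu(\beta)$.
\item[(P3)] Gieseker-semistable sheaves are $\tau$-semistable. A $\tau$-semistable sheaf of positive dimension is pure and has $\mu_{\max}=\mu$.
\end{enumerate}

\begin{definition}[Joyce's coefficients, {\cite[Sect.~4]{JoyceIV}}]\label{def:S}
Let $\alpha_1,\ldots,\alpha_n\in C(X)$ have sum $\alpha$. Suppose that for each $i=1,\ldots,n-1$ one of the following holds:
\begin{enumerate}
\item[(a)] $\tau(\alpha_i)\le\tau(\alpha_{i+1})$ and $\ttau(\alpha_1+\cdots+\alpha_i)>\ttau(\alpha_{i+1}+\cdots+\alpha_n)$,
\item[(b)] $\tau(\alpha_i)>\tau(\alpha_{i+1})$ and $\ttau(\alpha_1+\cdots+\alpha_i)\le\ttau(\alpha_{i+1}+\cdots+\alpha_n)$.
\end{enumerate}
Then $S(\alpha_1,\ldots,\alpha_n):=(-1)^r$, where $r$ is the number of indices satisfying (a). Otherwise $S(\alpha_1,\ldots,\alpha_n):=0$.

The coefficient $U(\alpha_1,\ldots,\alpha_n)$ is a sum over all ways of grouping the sequence twice. First cut it into consecutive groups, of sizes $n_1,\ldots,n_m$ and with sums $\beta_1,\ldots,\beta_m$, so that $\tau$ equals $\tau(\beta_j)$ on each member of the $j$-th group. Then cut $(\beta_1,\ldots,\beta_m)$ into consecutive blocks $b_1,\ldots,b_l$ so that $\ttau$ equals $\ttau(\alpha)$ on the sum of each block. Such a grouping contributes
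$$\frac{(-1)^{l-1}}{l}\cdot\frac{S(b_1)\cdots S(b_l)}{n_1!\cdots n_m!}.$$
\end{definition}

The coefficients $U$ appear in the logarithmic form of \eqref{eq:intro}, which is the form used in Donaldson-Thomas theory. Our finiteness results cover both.

\begin{definition}[Global finiteness]
A \emph{decomposition} of $\alpha\in C(X)$ is a sequence $(\alpha_1,\ldots,\alpha_n)$ of classes of non-zero $\tau$-semistable sheaves with sum $\alpha$. It is \emph{relevant} if $S$ or $U$ is non-zero on it. The change from $H$ to $\tH$ is \emph{globally finite} if every $\alpha$ has only finitely many decompositions with $S\neq0$.
\end{definition}

This agrees with \cite[Def.~5.1]{JoyceIV}: by taking direct sums, a term of \eqref{eq:intro} is non-zero as soon as its coefficient and all of its factors are. With the terminology of the introduction, our main technical result is the following.

\begin{theorem}[Numerical criterion]\label{thm:criterion}\
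\begin{enumerate}
\item If some ample class is adapted to both $H$ and $\tH$, and any two of the intervals $I_Y$ meet, then every $\alpha\in C(X)$ has only finitely many relevant decompositions. In particular the change from $H$ to $\tH$ is globally finite.
\item If the change from $H$ to $\tH$ is globally finite, then some non-zero nef class is weakly adapted to both $H$ and $\tH$, and the closures of any two of the intervals $I_Y$ meet.
\end{enumerate}
\end{theorem}

Statement (1) is the combination of Corollary \ref{cor:lowdim} with Theorems \ref{thm:dim3} and \ref{thm:dim2}. Statement (2) is the combination of Theorems \ref{thm:infinite2} and \ref{thm:infinite3}.

\subsection{Negative correlation of slopes}

Given $\alpha$ of dimension $e\ge1$, define for classes $\beta$ of the same dimension
$$d(\beta):=\tilde{x}(\beta)-\tmu(\alpha)\tilde{w}(\beta)=\tilde{w}(\beta)\bigl(\tmu(\beta)-\tmu(\alpha)\bigr).$$
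This function is additive and $d(\alpha)=0$. For a decomposition into classes of dimension $e$ we put $d_i:=d(\alpha_1+\cdots+\alpha_i)$. For $0<i<n$, the number $d_i$ has the same sign as $\tmu(\alpha_1+\cdots+\alpha_i)-\tmu(\alpha_{i+1}+\cdots+\alpha_n)$.

\begin{lemma}\label{lem:abel}
Let $(\alpha_1,\ldots,\alpha_n)$ be a relevant decomposition of a class $\alpha$ of dimension $e$. Then every $\alpha_i$ has dimension $e$, and if $e\ge1$ then
\begin{equation}\label{eq:abel}
\sum\nolimits_i\mu(\alpha_i)\,d(\alpha_i)\le0.
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $S\neq0$. Suppose that $\alpha_j,\ldots,\alpha_k$ is a maximal run of classes of dimension less than $e$. Let $\beta$ be its sum, and let $\alpha'$ and $\alpha''$ be the sums of the classes before and after it. At least one of these two is present, and each one that is present has dimension $e$. If $j>1$, then (P1) forces case (a) at the index $j-1$, and if $k<n$ it forces case (b) at the index $k$. These say respectively that
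$$\ttau(\alpha')>\ttau(\beta+\alpha'')\quad\text{and}\quad\ttau(\alpha'+\beta)\le\ttau(\alpha'').$$
If $k=n$ the first inequality contradicts (P1), and if $j=1$ the second does. In the remaining case (P1) turns them into $\ttau(\alpha')>\ttau(\alpha'')$ and $\ttau(\alpha')\le\ttau(\alpha'')$. So there is no such run.

Now let $e\ge1$. By (P2), in case (a) we have $\mu(\alpha_i)\le\mu(\alpha_{i+1})$ and $d_i\ge0$, while in case (b) we have $\mu(\alpha_i)\ge\mu(\alpha_{i+1})$ and $d_i\le0$. As $d_n=0$, summation by parts gives
$$\sum_{i=1}^n\mu(\alpha_i)\,d(\alpha_i)=\sum_{i=1}^{n-1}\bigl(\mu(\alpha_i)-\mu(\alpha_{i+1})\bigr)d_i\le0.$$

So far we have not used that the $\alpha_i$ are represented by semistable sheaves. If $U\neq0$, choose a grouping with non-zero contribution. The sum of each block has the same dimension and the same slope $\tmu$ as $\alpha$, so the above applies to each block with the same function $d$. Hence all $\beta_j$ have dimension $e$ and $\sum_j\mu(\beta_j)d(\beta_j)\le0$. The members of the $j$-th group have the same dimension and the same slope $\mu$ as $\beta_j$, and the lemma follows.
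\end{proof}

\subsection{Reduction to a bound on slopes}

We use three standard facts about pure sheaves of a fixed positive dimension on $X$.
\begin{enumerate}
\item[(B1)] Those with a given Hilbert polynomial and with $\mu_{\max}$ bounded above form a bounded family \cite[Thm.~3.3.7]{HL}.
\item[(B2)] The pure quotients of the members of a bounded family that have this same dimension, and have $\mu$ bounded above, form a bounded family \cite[Lem.~1.7.9]{HL}.
\item[(B3)] The number $h^0(F)$ is bounded in terms of upper bounds for $w(F)$ and $\mu_{\max}(F)$ \cite[Thm.~3.3.1, Cor.~3.3.8]{HL}.
\end{enumerate}

\begin{lemma}\label{lem:slopes}
Let $\dim\alpha\ge1$. If the slopes $\mu(\alpha_i)$ that occur in relevant decompositions of $\alpha$ are bounded, then there are only finitely many such decompositions.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:abel} all the $\alpha_i$ have the dimension of $\alpha$, so $n\le w(\alpha)$. Choose $\tau$-semistable sheaves $E_i$ of class $\alpha_i$. The sheaves $\bigoplus_iE_i$ are pure of class $\alpha$ and have $\mu_{\max}$ bounded above, so they form a bounded family by (B1). By (B2) so do their quotients $E_i$. Thus only finitely many classes $\alpha_i$ occur.
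\end{proof}

\begin{corollary}\label{cor:lowdim}
A class of dimension at most one has finitely many relevant decompositions.
\end{corollary}

\begin{proof}
In dimension zero a decomposition is an ordered partition of the length. In dimension one $x=\tilde{x}=\chi$, so \eqref{eq:abel} reads
$$\sum\nolimits_iw(\alpha_i)\mu(\alpha_i)^2\le\tmu(\alpha)\sum\nolimits_i\tilde{w}(\alpha_i)\mu(\alpha_i).$$
Since $w(\alpha_i)\ge1$ and $\sum_i\tilde{w}(\alpha_i)=\tilde{w}(\alpha)$, the slopes are bounded.
\end{proof}

\section{Sheaves of positive rank}

\begin{theorem}[Finiteness in positive rank]\label{thm:dim3}
Suppose that some ample class $D$ is adapted to both $H$ and $\tH$. Then every class of dimension three has finitely many relevant decompositions.
\end{theorem}

Being adapted is an open condition, so we may assume that $D$ is rational. By the Hodge index theorem the form $q(\xi,\xi'):=\xi\xi'D$ on $N^1(X)_{\R}$ is non-degenerate with exactly one positive direction, and $D$ is adapted to itself.

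\begin{lemma}\label{lem:lorentz}
If an ample class $D$ is adapted to the polarisations $H_1$ and $H_2$, then for some $c>0$ the quadratic form $\xi\mapsto\xi^2D-c\,(\xi H_1^2)(\xi H_2^2)$ is negative definite.
\end{lemma}

\begin{proof}
Write $\xi H_j^2=q(A_j,\xi)$. As $q$ is negative definite on the hyperplane $A_j^{\perp}$, we have $q_j:=q(A_j,A_j)>0$. Moreover $q(A_j,D)=DH_j^2>0$, so $A_1$ and $A_2$ lie in the same component of the positive cone of $q$. Hence $m:=q(A_1,A_2)>0$, and $m^2>q_1q_2$ unless $A_1$ and $A_2$ are proportional. Write $\xi=sA_1+tA_2+\zeta$ with $\zeta$ orthogonal to $A_1$ and $A_2$, taking $t=0$ in the proportional case. Then
$$q(\xi,\xi)-\frac2m\,q(A_1,\xi)\,q(A_2,\xi)=-q_1s^2-\frac{2q_1q_2}{m}\,st-q_2t^2+q(\zeta,\zeta),$$
which is negative for $\xi\neq0$.
\end{proof}

For a class $\alpha$ of positive rank let $\Delta(\alpha):=c_1(\alpha)^2/\rank(\alpha)-2\ch_2(\alpha)$. If $\alpha=\sum_i\alpha_i$ with $r_i:=\rank(\alpha_i)>0$, then
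\begin{equation}\label{eq:discriminant}
\Delta(\alpha)=\sum\nolimits_i\Delta(\alpha_i)-\sum\nolimits_ir_i\xi_i^2,\quad\text{where}\quad\xi_i:=\frac{c_1(\alpha_i)}{r_i}-\frac{c_1(\alpha)}{\rank(\alpha)}.
\end{equation}
The Bogomolov inequality \cite[Thm.~7.3.1]{HL} states that $\Delta(F)D\ge0$ for every torsion-free sheaf $F$ that is slope semistable with respect to $D$.

\begin{lemma}\label{lem:bogomolov}
If a polarisation $D$ is adapted to $H$, then $\Delta(E)D\ge0$ for every torsion-free sheaf $E$ that is slope semistable with respect to $H$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:discriminant} to the factors of the Harder-Narasimhan filtration of $E$ for slope stability with respect to $D$. The numbers $\xi_iD^2$ decrease. The partial sums $\sum_{j\le i}r_j\xi_jH^2$ are non-positive by semistability of $E$, and the last one is zero. Summation by parts gives $\sum_ir_i(\xi_iD^2)(\xi_iH^2)\le0$, so $\sum_ir_i\xi_i^2D\le0$ by Lemma \ref{lem:lorentz} for the pair $D,H$. The result now follows from the Bogomolov inequality for the factors.
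\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim3}]
Let $(\alpha_1,\ldots,\alpha_n)$ be a relevant decomposition of $\alpha$. By Riemann-Roch $\mu(\alpha_i)-\mu(\alpha)=\xi_iH^2/H^3$ and $d(\alpha_i)=r_i\xi_i\tH^2$. As $\sum_id(\alpha_i)=0$, inequality \eqref{eq:abel} becomes
$$\sum\nolimits_ir_i(\xi_iH^2)(\xi_i\tH^2)\le0.$$
Fix a norm on $N^1(X)_{\R}$. By Lemma \ref{lem:lorentz} there is an $\epsilon>0$, independent of the decomposition, with $\sum_ir_i\xi_i^2D\le-\epsilon\sum_i\|\xi_i\|^2$. Then \eqref{eq:discriminant} and Lemma \ref{lem:bogomolov} give $\epsilon\sum_i\|\xi_i\|^2\le\Delta(\alpha)D$. So the slopes are bounded and Lemma \ref{lem:slopes} applies.
\end{proof}

\section{Two-dimensional sheaves}

\begin{theorem}[Finiteness in dimension two]\label{thm:dim2}
Suppose that any two of the intervals $I_Y$ meet. Then every class of dimension two has finitely many relevant decompositions.
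\end{theorem}

\subsection{Notation and setup}

For a two-dimensional sheaf $F$ let $Z(F)=c_1(F)$ be its support cycle, and put $\gamma(F):=\ch_2(F)-\frac12K_XZ(F)$. For any line bundle $L$, Riemann-Roch gives
\begin{equation}\label{eq:RR}
\chi(F\otimes L)=\tfrac12L^2Z(F)+L\gamma(F)+\chi(F).
\end{equation}
So $w(F)=H^2Z(F)$, $x(F)=H\gamma(F)$ and $\tilde{x}(F)=\tH\gamma(F)$, and
\begin{equation}\label{eq:twist}
\mu(F\otimes L)=\mu(F)+\frac{LHZ(F)}{H^2Z(F)}.
\end{equation}
For an integral surface $Y\subset X$ set $B_Y:=\tH-\lambda_YH$ and $\sigma_Y:=\lambda_Y^2-\rho_Y^2$. The Hodge index theorem on a resolution of $Y$ gives $\sigma_Y\ge0$, so $I_Y\subset\R_{>0}$. Directly from the definitions,
\begin{equation}\label{eq:BY}
B_YHY=0,\qquad B_Y^2Y=-\sigma_YH^2Y,\qquad u\in I_Y\iff\sigma_Y<2\lambda_Yu-u^2.
\end{equation}

Fix a class $\alpha$ of dimension two and let $w_0:=w(\alpha)$. The effective divisors $Z$ with $H^2Z\le w_0$ fall into finitely many numerical classes. Finitely many intervals that meet pairwise have a common point, so we may fix a number $u>0$ that lies in $I_Y$ for all $Y$ with $H^2Y\le w_0$. The constants below may depend on $X,H,\tH,w_0$ and $u$.

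\subsection{Strategy of the proof}

The supports of our sheaves may be singular, reducible and non-reduced, so we cannot apply the Bogomolov inequality on them. Instead we cut a sheaf into pieces with integral support. We then twist each piece, by its own line bundle, until its slope is bounded and a crude estimate for $\chi$ applies. The three steps are as follows, and are proved in Section \ref{sec:lemmata}.

\begin{lemma}\label{lem:filtration}
There is a constant $C_1$ with the following property. Every two-dimensional $\tau$-semistable sheaf $E$ with $w(E)\le w_0$ has a filtration in which each factor $F$ is a non-zero torsion-free sheaf on an integral surface, and
$$\mu(E)-C_1\le\mu(F)\le\mu_{\max}(F)\le\mu(E)+C_1.$$
\end{lemma}

\begin{lemma}\label{lem:chibound}
For each $M$, the Euler characteristic is bounded above on the set of pure two-dimensional sheaves $F$ with $w(F)\le w_0$ and $-M\le\mu(F)\le\mu_{\max}(F)\le M$.
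\end{lemma}

\begin{lemma}\label{lem:key}
There are constants $\epsilon>0$ and $C_2\ge0$ such that every two-dimensional $\tau$-semistable sheaf $E$ with $w(E)\le w_0$ satisfies
$$\chi(E)\le\frac1u\,\mu(E)\,\tilde{x}(E)-\epsilon\,\mu(E)^2+C_2.$$
\end{lemma}

The point of the last lemma is that the coefficient $1/u$ does not depend on the support of $E$, so that the estimate can be combined with \eqref{eq:abel}.

\begin{proof}[Proof of Theorem \ref{thm:dim2}]
Sum Lemma \ref{lem:key} over the members of a relevant decomposition of $\alpha$, of which there are at most $w_0$. By \eqref{eq:abel} we get
$$\chi(\alpha)\le\frac{\tmu(\alpha)}{u}\sum\nolimits_i\tilde{w}(\alpha_i)\mu(\alpha_i)-\epsilon\sum\nolimits_i\mu(\alpha_i)^2+w_0C_2.$$
As $\sum_i\tilde{w}(\alpha_i)=\tilde{w}(\alpha)$, the slopes are bounded, and Lemma \ref{lem:slopes} applies.
\end{proof}

\subsection{Proofs of the lemmata}\label{sec:lemmata}

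\begin{proof}[Proof of Lemma \ref{lem:filtration}]
Let $C_0$ be the maximum of $|HZZ'|$ over effective divisors with $H^2Z\le w_0$ and $H^2Z'\le w_0$. Let $G$ be pure of dimension two with $w(G)\le w_0$, and let $Y$ be a component of its support. Consider the kernel $K$ of the map $G\to G(Y)$ given by the equation of $Y$. This equation acts nilpotently on the stalk of $G$ at the generic point of $Y$, so $K\neq0$. Thus $K$ is a non-zero torsion-free sheaf on $Y$, with $\mu_{\max}(K)\le\mu_{\max}(G)$. The quotient $G/K$ embeds in $G(Y)$. So it is either zero or pure of smaller multiplicity, and by \eqref{eq:twist} it has $\mu_{\max}(G/K)\le\mu_{\max}(G)+C_0$.

Starting with $G=E$ and repeating at most $w_0$ times, we obtain a filtration whose factors satisfy $\mu_{\max}(F)\le\mu(E)+w_0C_0$. Since $\sum_Fw(F)(\mu(F)-\mu(E))=0$, they also satisfy $\mu(F)\ge\mu(E)-w_0^2C_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chibound}]
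We may assume $\chi(F)>0$. Choose $F'\subset F$ such that $F/F'$ has finite length equal to $\chi(F)$. Then $F'$ is pure, $\mu_{\max}(F')\le M$, and its Hilbert polynomial $\frac12w(F)k^2+x(F)k$ lies in a finite set. By (B1) there is a $k$, independent of $F$, with $H^2(F'\otimes H^k)=0$. Then $H^2(F\otimes H^k)=0$ as well, so
$$\chi(F)\le h^0(F\otimes H^k)-\tfrac12w(F)k^2-x(F)k.$$
The right hand side is bounded by (B3).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $F$ be a factor of the filtration from Lemma \ref{lem:filtration}, with support $Y$. We drop the subscript $Y$ and write $w=w(F)$. By \eqref{eq:BY} we may fix a number $\nu$, depending only on the numerical class of $Y$, such that
\begin{equation}\label{eq:nu}
0\le\sigma<\nu<2\lambda u-u^2.
\end{equation}
Set $a:=\mu(F)$ and $b:=B\gamma(F)/w$, so that $x(F)=wa$ and $\tilde{x}(F)=w(\lambda a+b)$. Consider the real class
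$$L_0:=-aH+\frac b\nu B.$$
Rounding its coefficients with respect to $H$ and $\tH$ gives a line bundle $L=L_0+sH+t\tH$ with $|s|,|t|\le1$.

The support cycle of any non-zero subsheaf of $F$ is a multiple of $Y$. So, by \eqref{eq:twist} and \eqref{eq:BY}, tensoring with $L$ adds the same number $-a+s+t\lambda$ to the slopes of all these subsheaves. Since $\mu_{\max}(F)\le a+2C_1$, Lemma \ref{lem:chibound} bounds $\chi(F\otimes L)$ above by a constant. On the other hand
$$\tfrac12L_0^2Z(F)+L_0\gamma(F)=w\Bigl(-\frac{a^2}2+\frac{b^2}\nu-\frac{\sigma b^2}{2\nu^2}\Bigr)\ge\frac w2\Bigl(-a^2+\frac{b^2}\nu\Bigr),$$
and replacing $L_0$ by $L$ changes the left hand side by $O(1+|a|+|b|)$. Thus \eqref{eq:RR} yields
$$\chi(F)\le\frac w2\Bigl(a^2-\frac{b^2}\nu\Bigr)+O(1+|a|+|b|).$$
As $|\mu(E)-a|\le C_1$, we also have $\mu(E)\tilde{x}(F)=wa(\lambda a+b)+O(|a|+|b|)$. Therefore
$$\chi(F)-\frac1u\,\mu(E)\,\tilde{x}(F)\le-\frac w2\,Q(a,b)+O(1+|a|+|b|),$$
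where
$$Q(a,b):=\Bigl(\frac{2\lambda}u-1\Bigr)a^2+\frac2u\,ab+\frac1\nu\,b^2.$$
The determinant of $Q$ is $(2\lambda u-u^2-\nu)/(u^2\nu)$, so $Q$ is positive definite by \eqref{eq:nu}. Only finitely many forms $Q$ occur. Using $|\mu(E)-a|\le C_1$ again, there are constants $\epsilon>0$ and $C\ge0$ with
$$\chi(F)-\frac1u\,\mu(E)\,\tilde{x}(F)\le-\epsilon\,\mu(E)^2+C.$$
Both $\chi$ and $\tilde{x}$ are additive, so summing over the factors proves the lemma with $C_2=w_0C$.
\end{proof}

\part{Construction of Infinite Families of Decompositions}\label{part:infinite}

We now prove the second half of Theorem \ref{thm:criterion}. In both constructions the coefficient is computed by the following consequence of Definition \ref{def:S} and (P2), valid for classes of the same positive dimension:
\begin{equation}\label{eq:increasing}\tag{$\dagger$}
\text{if }\tau(\alpha_1)\le\cdots\le\tau(\alpha_n)\text{ and }d_1,\ldots,d_{n-1}>0,\text{ then }S(\alpha_1,\ldots,\alpha_n)=(-1)^{n-1}.
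\end{equation}
Each sheaf we use is a direct sum of copies of a torsion-free sheaf of rank one on an integral subvariety. Such a sheaf is Gieseker-semistable for every polarisation.

\section{Two surfaces}

\begin{theorem}\label{thm:infinite2}
Let $Y,Y'\subset X$ be integral surfaces such that $I_Y$ and $I_{Y'}$ have disjoint closures. Then, for some positive integers $r$ and $r'$, the class $2r[\cO_Y]+2r'[\cO_{Y'}]$ has infinitely many decompositions with $S\neq0$.
\end{theorem}

\begin{proof}
After exchanging $Y$ and $Y'$ if necessary, there is a rational number $u$ with
$$\lambda_Y+\rho_Y<u<\lambda_{Y'}-\rho_{Y'}.$$
For $T\in\{Y,Y'\}$ consider the rational class $\xi_T:=H+u^{-1}B_T$. By \eqref{eq:BY},
$$\frac{\xi_THT}{H^2T}=1,\qquad\frac{\xi_T\tH T}{H^2T}=\lambda_T-\frac{\sigma_T}u,\qquad\frac{\xi_T^2T}{H^2T}=1-\frac{\sigma_T}{u^2}.$$
Since $\sigma_T=(\lambda_T-\rho_T)(\lambda_T+\rho_T)$, the middle quantity is at least $\rho_Y$ for $T=Y$ and at most $-\rho_{Y'}$ for $T=Y'$. So there are positive integers $r,r'$ with $r\,\xi_Y\tH Y+r'\,\xi_{Y'}\tH Y'=0$. For both surfaces we have
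$$\xi_T^2T-\frac2u\,\xi_T\tH T=\frac{(u-\lambda_T)^2-\rho_T^2}{u^2}\,H^2T>0,$$
and therefore $r\,\xi_Y^2Y+r'\,\xi_{Y'}^2Y'>0$.

Multiply $\xi_{Y'}$ by a rational number slightly larger than $1$, and then multiply both classes by a common denominator. This gives line bundles $L$ and $L'$ such that
\begin{equation}\label{eq:threeconditions}
0<\frac{LHY}{H^2Y}<\frac{L'HY'}{H^2Y'},\qquad0<p<p',\qquad z>0,
\end{equation}
where $p:=rL\tH Y$, $p':=-r'L'\tH Y'$ and $z:=rL^2Y+r'L'^2Y'$.

Let $N$ be a large multiple of $r'$, and let $\cI\subset\cO_{Y'}$ be the ideal of a set of $N^2z/r'$ points. Define $\alpha_1,\ldots,\alpha_4$ to be the classes of
$$(L'^{-N}|_{Y'})^{\oplus r'},\qquad(L^{-N}|_Y)^{\oplus r},\qquad(L^N|_Y)^{\oplus r},\qquad(L'^N\otimes\cI)^{\oplus r'}.$$
We have $\ch(\cO_Y)(e^{NL}+e^{-NL})=2\ch(\cO_Y)+N^2L^2Y$, and similarly for $Y'$. The total excess is $N^2z$ times the class of a point, and is removed by $\cI$. Hence
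$$\alpha_1+\alpha_2+\alpha_3+\alpha_4=2r[\cO_Y]+2r'[\cO_{Y'}]$$
for all such $N$. By \eqref{eq:twist} and \eqref{eq:threeconditions}, the slopes $\mu(\alpha_i)$ are strictly increasing in $i$ for large $N$, and they are unbounded as $N$ grows. Finally
$$d_1=Np'+O(1),\qquad d_2=N(p'-p)+O(1),\qquad d_3=Np'+O(1).$$
So $S(\alpha_1,\ldots,\alpha_4)=-1$ for large $N$ by \eqref{eq:increasing}.
\end{proof}

\section{Line bundles and ideal sheaves}

\begin{theorem}\label{thm:infinite3}
Suppose that no non-zero nef class is weakly adapted to both $H$ and $\tH$. Then, for some $m$, the class $2m[\cO_X]$ has infinitely many decompositions with $S\neq0$ into classes of rank one.
\end{theorem}

Here the excess is a curve class, so we need curves of large degree whose Euler characteristic is under control.

\begin{lemma}\label{lem:thickening}
Let $Z$ be an effective one-cycle on $X$. There are closed subschemes $Z_n\subset X$ of dimension at most one, with one-cycle $nZ$, such that $\chi(\cO_{Z_n})\le Cn^{3/2}$ for some constant $C$.
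\end{lemma}

\begin{proof}
Let $\pi\colon X'\to X$ be a sequence of point blow-ups after which the strict transforms of the components of $Z$ are smooth and disjoint. Let $\Gamma$ be one of them, with ideal $\cI$, and let $m$ be the multiplicity of $\pi(\Gamma)$ in $nZ$. The bundle $\cI/\cI^2$ is an extension of two line bundles. So $\cI^i/\cI^{i+1}=\operatorname{Sym}^i(\cI/\cI^2)$ has a full flag whose factors are line bundles of degree $O(i)$.

Write $m=\binom{k+1}2+j$ with $0\le j\le k$. Choose $\cI^{k+1}\subset\mathcal J\subset\cI^k$ so that $\cI^k/\mathcal J$ is the quotient of rank $j$ in this flag. Then $\cO_{X'}/\mathcal J$ is an iterated extension of $m$ line bundles on $\Gamma$ of degree $O(\sqrt m)$, so its Euler characteristic is $O(m^{3/2})$.

Let $Z_n'$ be the union of these subschemes and let $Z_n$ be its scheme-theoretic image. The map $Z_n'\to Z_n$ is finite, and is an isomorphism outside a finite set. Thus $\cO_{Z_n}\subset\pi_*\cO_{Z_n'}$ has finite colength, and $\chi(\cO_{Z_n})\le\chi(\cO_{Z_n'})$.
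\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite3}]
The classes $H^2$ and $\tH^2$ are not proportional, since otherwise $H$ would be adapted to both polarisations. So the open cone
$$W:=\{\xi\in N^1(X)_{\R}\mid\xi H^2>0>\xi\tH^2\}$$
is non-empty, and the closure of $W\cup-W$ contains the hyperplanes $\xi H^2=0$ and $\xi\tH^2=0$. The convex cone generated by the squares of elements of $W$ must meet the interior of the cone of curves. Otherwise a separating hyperplane would give a non-zero nef class $D$ with $\xi^2D\le0$ on $W$, and this $D$ would be weakly adapted to both polarisations.

So there are $\xi_1,\ldots,\xi_m\in W$, which we may take to be rational, such that $\sum_j\xi_j^2$ is interior to the cone of curves. It remains so after subtracting a small rational multiple of $H^2$, and a rational interior class is represented by an effective $\Q$-cycle. Clearing denominators, we find line bundles $L_1,\ldots,L_m$ with classes in $W$ and an effective one-cycle $Z$ such that
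$$\sum\nolimits_jL_j^2\equiv2(H^2+Z).$$

For $N\ge1$ let $C_N$ be the union of the scheme $Z_{N^2}$ from Lemma \ref{lem:thickening} with a complete intersection of members of $|H|$ and $|N^2H|$ that is disjoint from it. The complete intersection has $\ch_3=-\frac12(N^4+N^2)H^3$. By Riemann-Roch, $\ch_3(\cO_{Z_{N^2}})=\chi(\cO_{Z_{N^2}})+\frac12N^2K_XZ$, which is bounded above by a multiple of $N^3$. Hence $t_N:=-2\ch_3(\cO_{C_N})$ is a positive integer for large $N$. Let $P_N$ be a set of $t_N$ points outside $C_N$, and consider the $2m$ sheaves
$$L_1^N\otimes\cI_{C_N},\qquad L_1^{-N}\otimes\cI_{C_N\cup P_N},\qquad L_j^N,\quad L_j^{-N}\quad(j=2,\ldots,m).$$
The sum of their Chern characters is
$$2m+N^2\sum\nolimits_jL_j^2-2\ch(\cO_{C_N})-t_N[\mathrm{pt}]=2m.$$
Arrange them so that $\tau$ is non-decreasing. By the definition of $W$, those with exponent $-N$ come first and have $d>0$, while the others have $d<0$. The values of $d$ sum to zero, so $d_i>0$ for $0<i<2m$. By \eqref{eq:increasing} we obtain a decomposition with $S\neq0$ for each large $N$, and its slopes are unbounded as $N$ grows.
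\end{proof}

This completes the proof of Theorem \ref{thm:criterion}.

\part{Applications}

\section{Pinching}

\begin{theorem}[Optimal pinching]\label{thm:pinching}\
\begin{enumerate}
\item If $\kappa(H,\tH)<9$, then every class in $C(X)$ has finitely many relevant decompositions. In particular the change from $H$ to $\tH$ is globally finite.
\item If $X$ admits a surjective morphism to a curve, then for every $k>9$ there are polarisations with $\kappa(H,\tH)\le k$ such that the change from $H$ to $\tH$ is not globally finite.
\end{enumerate}
\end{theorem}

Statement (2) applies, for instance, to the Calabi-Yau hypersurfaces of bidegree $(2,4)$ in $\PP^1\times\PP^3$. For (1) we check the two hypotheses of Theorem \ref{thm:criterion}.

\begin{lemma}\label{lem:adapted}
If $D$ is ample and $\kappa(H,D)<3$, then $D$ is adapted to $H$.
\end{lemma}

\begin{proof}
After rescaling by real numbers we may assume that $H^3=1$ and $D=H+(k-1)A$, where $1<k<3$ and both $A$ and $H-A$ are ample. The form $\zeta\mapsto\zeta^2H$ is negative definite on the hyperplane $\zeta H^2=0$. Let $\xi$ lie in this hyperplane, with $\xi^2H=-1$, and put $p:=AH^2\in(0,1)$ and $y:=\xi AH$. The Cauchy-Schwarz inequality for $\xi$ and $A-pH$ gives
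$$y^2\le-(A-pH)^2H=p^2-A^2H\le p^2.$$
The same argument for $H-A$ gives $y^2\le(1-p)^2$. By the Hodge index theorem for $A$,
$$\xi^2A\le\frac{y^2}p\le\min(p,1-p)\le\frac12.$$
Hence $\xi^2D\le-1+\frac12(k-1)<0$.
\end{proof}

\begin{lemma}\label{lem:roots}
Suppose $aH\le\tH\le bH$ with $a,b>0$. For every integral surface $Y$, the polynomial $t\mapsto(\tH-tH)^2Y$ has real roots $t_1\le t_2$ in $[a,b]$, and
$$I_Y=\Bigl(\tfrac12(\sqrt{t_2}-\sqrt{t_1})^2,\ \tfrac12(\sqrt{t_2}+\sqrt{t_1})^2\Bigr).$$
\end{lemma}

\begin{proof}
The polynomial equals $(t^2-2\lambda_Yt+\rho_Y^2)H^2Y$, so its roots are real because $\sigma_Y\ge0$. For $t\notin[a,b]$ one of the classes $\pm(\tH-tH)$ is ample, so $t$ is not a root. Finally $\lambda_Y=\frac12(t_1+t_2)$ and $\rho_Y=\sqrt{t_1t_2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pinching}]
(1) Rescale so that $H\le\tH\le kH$ with $k<9$, and let $D:=3H+\tH$. Then
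$$4H\le D\le(3+k)H\quad\text{and}\quad(1+3/k)\tH\le D\le4\tH.$$
So $\kappa(H,D)<3$ and $\kappa(\tH,D)<3$, and $D$ is adapted to both polarisations by Lemma \ref{lem:adapted}. By Lemma \ref{lem:roots}, every $I_Y$ contains the interval $(\frac12(\sqrt k-1)^2,\,2)$, which is non-empty as $k<9$. Thus Theorem \ref{thm:criterion}(1) applies.

(2) We may assume $k$ is rational. Let $f$ be the pullback of an ample class on the curve, so that $f^2=0$, and let $A$ be very ample on $X$. For a positive integer $n$ put
$$H:=A+nf\quad\text{and}\quad\tH:=A+knf.$$
Then $H\le\tH\le kH$. If $Y$ is a component of a fibre, then $\lambda_Y=\rho_Y=1$ and $I_Y=(0,2)$. For an integral surface $Y'\in|A|$ we have
$$\lambda_{Y'}=\frac{A^3+(k+1)nA^2f}{A^3+2nA^2f}\quad\text{and}\quad\rho_{Y'}^2=\frac{A^3+2knA^2f}{A^3+2nA^2f}.$$
As $n\to\infty$, the difference $\lambda_{Y'}-\rho_{Y'}$ tends to $\frac12(\sqrt k-1)^2>2$. So Theorem \ref{thm:infinite2} applies for large $n$.
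\end{proof}

\begin{corollary}[Interpolation]\label{cor:chain}
If $\kappa(H,\tH)<9^m$, then there are polarisations $H=H_0,H_1,\ldots,H_m=\tH$ such that the changes between $H_{j-1}$ and $H_j$ are globally finite in both directions.
\end{corollary}

\begin{proof}
Rescale so that $H\le\tH\le kH$ for a rational number $1<k<9^m$. The classes $A:=(\tH-H)/(k-1)$ and $B:=(kH-\tH)/(k-1)$ are nef, and $H=A+B$ and $\tH=kA+B$. Choose rational numbers $1=t_0<\cdots<t_m=k$ with $t_j/t_{j-1}<9$, and let $H_j:=t_jA+B$. Then $\kappa(H_{j-1},H_j)=\kappa(H_j,H_{j-1})<9$.
\end{proof}

\begin{corollary}\label{cor:contraction}
Suppose that a non-constant morphism from $X$ to a projective space maps some surface to a point. Then for every polarisation $H$ there is a polarisation $\tH$ such that the change from $H$ to $\tH$ is not globally finite.
\end{corollary}

\begin{proof}
Let $A$ be the pullback of the hyperplane class and let $\tH:=H+nA$. For a contracted integral surface $Y$ we have $I_Y=(0,2)$. Put $p:=AH^2/H^3$ and $p':=A^2H/H^3$. The class $A$ is not proportional to $H$, so $0\le p'<p^2$ by the Hodge index theorem. For an integral surface $Y'\in|H|$ it follows that
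$$\lambda_{Y'}-\rho_{Y'}=1+np-\sqrt{1+2np+n^2p'}\longrightarrow\infty\quad\text{as }n\to\infty.$$
Now apply Theorem \ref{thm:infinite2}.
\end{proof}

\begin{example}[Asymmetry]\label{ex:P2P1}
Let $X=\PP^2\times\PP^1$, with hyperplane classes $h$ and $f$, and let $k>9$ be rational. For the change from $h+f$ to $h+kf$, a plane $\PP^2\times\{\mathrm{pt}\}$ has $(t_1,t_2)=(1,1)$, and the product of a line with $\PP^1$ has $(t_1,t_2)=(1,k)$. By Lemma \ref{lem:roots} the two intervals have disjoint closures, so this change is not globally finite.

The change from $h+kf$ to $h+f$ is globally finite. Indeed, the roots now lie in $[1/k,1]$, and $t=1$ is a root for every surface because $f^2=0$. So every interval contains $\frac12$. Moreover, the classes orthogonal to $(h+sf)^2$ are the multiples of $h-2sf$, and $(h-2sf)^2(h+f)=1-4s$. Thus $h+f$ is adapted to both polarisations.
\end{example}

\begin{remark}[Higher dimensions]
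Global finiteness fails in every dimension at least three. Given one of the above examples and any polarised manifold $(V,A)$, consider $X\times V$ with the polarisations $H+A$ and $\tH+A$, and push the sheaves forward from a fibre $X\times\{v\}$. This changes neither their subsheaves nor their Hilbert polynomials, so it preserves semistability and the coefficients $S$. There are still infinitely many decompositions, since their slopes are unbounded.
\end{remark}

\section{A Calabi-Yau threefold}

Let $X$ be a Calabi-Yau threefold with $H^1(\cO_X)=0$, and let $\DT^{\alpha}(\tau)\in\Q$ be the generalised Donaldson-Thomas invariants for Gieseker stability. Written in terms of the coefficients $U$, the wall-crossing formula of Joyce-Song \cite[Thm.~5.18]{JS} expresses $\DT^{\alpha}(\ttau)$, for a globally finite change, as
\begin{equation}\label{eq:JS}
\sum_{\alpha_1+\cdots+\alpha_n=\alpha}\ \sum_{\Gamma}\ \frac{(-1)^{n-1+\sum_{i<j}\chi(\alpha_i,\alpha_j)}}{2^{n-1}}\;U(\alpha_1,\ldots,\alpha_n)\prod_{\{i<j\}\in\Gamma}\chi(\alpha_i,\alpha_j)\prod_{i=1}^n\DT^{\alpha_i}(\tau).
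\end{equation}
Here $\Gamma$ runs over the trees with vertex set $\{1,\ldots,n\}$, and the first product is over the edges of $\Gamma$.

\begin{theorem}[Divergence of the Joyce-Song sum]\label{thm:DT}
Let $X\subset\PP^2\times\PP^2$ be a smooth hypersurface of bidegree $(3,3)$, and let $H=\cO_X(1,5)$, $\tH=\cO_X(9,1)$ and $\alpha=8[\cO_X]$. For every $N\ge1$ the classes
$$\alpha_1=[\cO_X(-5N,N)],\qquad\alpha_2=[\cO_X(-N,5N)],\qquad\alpha_3=6[\cO_X(N,-N)]$$
have sum $\alpha$, and the terms of \eqref{eq:JS} indexed by their permutations add up to
$$-96N^2(5N^2-2)(6N^2-1).$$
In particular the terms of \eqref{eq:JS} are unbounded, and the series diverges in every order.
\end{theorem}

We first record the invariants that are needed. By the Lefschetz theorem, $X$ is simply connected.

\begin{lemma}\label{lem:DT}
On this threefold $\DT^{m[L]}=1/m^2$ for every line bundle $L$, every $m\ge1$ and every polarisation.
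\end{lemma}

\begin{proof}
Let $E$ be semistable of class $m[L]$. Then $E\otimes L^{-1}$ is torsion-free and slope semistable, with the numerical Chern character of a trivial bundle. By \cite[Thm.~2]{Simpson} such a sheaf is an iterated extension of stable vector bundles with vanishing Chern classes. These bundles are flat \cite{UY}, hence trivial. As $H^1(\cO_X)=0$, we get $E\cong L^{\oplus m}$. For a rigid stable sheaf whose direct sums are the only semistable sheaves in the multiples of its class, the invariants are $1/m^2$ by \cite[Sect.~6.1]{JS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DT}]
Let $h_1,h_2$ be the two hyperplane classes, which span $N^1(X)_{\R}$. They satisfy $h_1^3=h_2^3=0$ and $h_1^2h_2=h_1h_2^2=3$, and $c_2(X)h_i=36$. So for $\xi=ah_1+bh_2$,
$$\xi^2h_1=3(b^2+2ab),\quad\xi^2h_2=3(a^2+2ab),\quad\xi^3=9ab(a+b),$$
and $\chi(\cO_X(a,b))=\frac32ab(a+b)+3(a+b)$. Writing $N\xi_i$ for the class of the line bundle that appears in $\alpha_i$, we obtain the following values.
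$$\begin{array}{c|c|c|r|r|r|r|r}
i&\rank(\alpha_i)&\xi_i&\xi_i^2h_1&\xi_i^2h_2&\xi_i^3&\xi_iH^2&\xi_i\tH^2\\\hline
1&1&(-5,1)&-27&45&180&-492&12\\
2&1&(-1,5)&45&-27&-180&60&1428\\
3&6&(1,-1)&-3&-3&0&72&-240
\end{array}$$
Thus $\xi_1^k+\xi_2^k+6\xi_3^k\equiv0$ for $k=1,2,3$, which says that $\alpha_1+\alpha_2+\alpha_3=8[\cO_X]$.

The last two columns show that $\mu(\alpha_1)<\mu(\alpha_2)<\mu(\alpha_3)$, that $d(\alpha_1)$ and $d(\alpha_2)$ are positive, and that $d(\alpha_3)$ is negative. So for any permutation only the grouping with three groups and one block is allowed in Definition \ref{def:S}, and $U=S$. Checking conditions (a) and (b) gives
$$\begin{array}{c|cccccc}
\text{ordering}&123&132&213&231&312&321\\\hline
S&1&-1&0&-1&0&1
\end{array}$$
With $\chi_{ij}:=\chi(\alpha_i,\alpha_j)$ we have
$$\chi_{12}=192N^3+24N,\qquad\chi_{13}=-432N^3+72N,\qquad\chi_{23}=432N^3-72N.$$
These numbers are even, so the sign in \eqref{eq:JS} is positive. The Euler form is antisymmetric. Hence the sum over the three trees is $\chi_{12}\chi_{13}+\chi_{23}(\chi_{12}+\chi_{13})$ for the orderings $123$ and $321$, and it is $\chi_{12}\chi_{13}-\chi_{23}(\chi_{12}+\chi_{13})$ for the orderings $132$ and $231$. By Lemma \ref{lem:DT} the product of the invariants is $1/36$. The total is therefore
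\[\frac14\cdot4\,\chi_{23}(\chi_{12}+\chi_{13})\cdot\frac1{36}=-96N^2(5N^2-2)(6N^2-1).\qedhere\]
\end{proof}

\begin{remark}
By Lemma \ref{lem:DT}, the invariant that \eqref{eq:JS} is meant to compute is $1/64$ for both polarisations. Here $\kappa(H,\tH)\le45<9^2$. So by Corollary \ref{cor:chain} one intermediate polarisation is enough to relate all the invariants for $H$ and for $\tH$ by finite sums, and Theorem \ref{thm:DT} shows that it cannot be omitted.
\end{remark}

\begin{thebibliography}{GRT19}

\bibitem[GRT19]{GRT}
Daniel Greb, Julius Ross, and Matei Toma, \emph{Semi-continuity of stability for sheaves and variation of Gieseker moduli spaces}, J. Reine Angew. Math. \textbf{749} (2019), 227--265. \texttt{arXiv:1501.04440}.

\bibitem[GT17]{GrebToma}
Daniel Greb and Matei Toma, \emph{Compact moduli spaces for slope-semistable sheaves}, Algebr. Geom. \textbf{4} (2017), no.~1, 40--78.

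\bibitem[HL10]{HL}
Daniel Huybrechts and Manfred Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge University Press, Cambridge, 2010.

\bibitem[Joy08]{JoyceIV}
Dominic Joyce, \emph{Configurations in abelian categories. IV. Invariants and changing stability conditions}, Adv. Math. \textbf{217} (2008), no.~1, 125--204.

\bibitem[Joy21]{JoyceWC}
Dominic Joyce, \emph{Enumerative invariants and wall-crossing formulae in abelian categories}, preprint, \texttt{arXiv:2111.04694}, 2021.

\bibitem[JS12]{JS}
Dominic Joyce and Yinan Song, \emph{A theory of generalized Donaldson-Thomas invariants}, Mem. Amer. Math. Soc. \textbf{217} (2012), no.~1020.

\bibitem[Lan04]{Langer}
Adrian Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. (2) \textbf{159} (2004), no.~1, 251--276.

\bibitem[PRT25]{PRT}
Mihai Pavel, Julius Ross, and Matei Toma, \emph{Generalized Bogomolov inequalities}, preprint, \texttt{arXiv:2510.04663}, 2025.

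\bibitem[Sch00]{Schmitt}
Alexander Schmitt, \emph{Walls for Gieseker semistability and the Mumford-Thaddeus principle for moduli spaces of sheaves over higher dimensional bases}, Comment. Math. Helv. \textbf{75} (2000), no.~2, 216--231.

\bibitem[Sim92]{Simpson}
Carlos Simpson, \emph{Higgs bundles and local systems}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{75} (1992), 5--95.

\bibitem[UY86]{UY}
Karen Uhlenbeck and Shing-Tung Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. \textbf{39} (1986), S257--S293.

\end{thebibliography}
\end{document}
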